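\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}

\title[The sharp square-root isoperimetric inequality]{A short elementary proof of the sharp square-root isoperimetric inequality on the Hamming cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Durcik, Ivanisvili and Roos proved that $\E h_A^\beta\ge |A|(\log_2(1/|A|))^\beta$ for subsets of the Hamming cube of measure $|A|\le\frac12$ and $\beta\ge0.50057$. With Xie they later reached the critical exponent $\beta=\frac12$. Both proofs are computer-assisted. We give a short, self-contained proof for all $\beta\ge\frac12$ that can be checked by hand. Its key estimate reduces to $(1-6u)(1+14u)\ge0$ for $0\le u\le\frac16$. The proof also shows that subcubes are the only nonempty sets attaining equality.
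\end{abstract}

\maketitle

\section{Introduction}

Give $\{-1,1\}^n$ the uniform probability measure, and write $|A|$ for the measure of a subset $A$. For $\omega\in A$ let $h_A(\omega)$ be the number of neighbours of $\omega$ outside $A$, and put $h_A=0$ off $A$.

\begin{theorem}\label{thm:main}
Let $\beta\ge\frac12$, and let $A\subset\{-1,1\}^n$ have $0<|A|\le\frac12$. Then
\begin{equation}\label{eq:main}
\E h_A^\beta\ \ge\ |A|\bigl(\log_2(1/|A|)\bigr)^\beta,
\end{equation}
with equality if and only if $A$ is a subcube.
\end{theorem}

\subsection*{Previous results}
For $\beta=1$ this is the classical edge-isoperimetric inequality. Talagrand \cite{T} and Bobkov--G\"otze \cite{BG} proved non-sharp dimension-free bounds at $\beta=\frac12$. For $\beta\ge\log_2\frac32$, inequality \eqref{eq:main} is due to Kahn--Park \cite{KP} when $|A|\in\{\frac14,\frac12\}$, and to Beltran--Ivanisvili--Madrid \cite{BIM} in general. The range $\beta\ge0.50057$ is the main theorem of Durcik--Ivanisvili--Roos \cite{DIR}. The full range $\beta\ge\frac12$ is due to Durcik--Ivanisvili--Roos--Xie \cite{DIRX}.

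The proof in \cite{DIRX} is the simplest earlier one that we know of. Like \cite{DIR}, it glues together a logarithmic function, a cubic, and a rescaled Gaussian isoperimetric profile. It then verifies a two-point inequality on six regions, using interval arithmetic and several lemmas of \cite{DIR}. Recent noise-stability theorems, such as that of \cite{CWY}, yield the weaker statement $\E\sqrt{h_A}+\E\sqrt{h_{A^c}}\ge1$ for $|A|=\frac12$, again with computer assistance.

\subsection*{What is new}
The contribution is the proof. It uses no computer, no Gaussian profile, and no outside result beyond calculus and the Cauchy--Schwarz and Jensen inequalities. It also identifies the equality cases and recovers the sharp Boolean $L^1$ Poincar\'e inequality of \cite{DIRX}. We do not recover the finer bounds of \cite{DIR,DIRX} for $|A|>\frac12$.

We use induction on the dimension through a two-point inequality, as in \cite{T,B,BG,KP}. We always split along a coordinate whose two sections are closest in measure. This device has been used for noise stability by Kramer--Saglam \cite{KS} and Chen--Watanabe--Yu \cite{CWY}. Here it means that only small steps need to be considered. The new ingredient is a rational function $B$ for which small steps take a few lines of algebra.

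\subsection*{Notation}
Put $S(A)=\E\sqrt{h_A}$. For $0\le x\le1$ define $L(x)=x\sqrt{\log_2(1/x)}$, with $L(0)=0$, and
\begin{equation}\label{eq:B}
B(x)=2z-\frac1{50}-\frac{42}{25}z^2-\frac{2}{45z},\qquad\text{where } z=\frac76-x.
\end{equation}
Substituting $z=\frac23+r$ gives the equivalent exact formula
\begin{equation}\label{eq:Br}
B(\tfrac12-r)=\frac12-0.14\,r-1.68\,r^2-\frac{0.3\,r^2}{2+3r},\qquad |r|\le\tfrac12 .
\end{equation}
In particular $B(0)<0$, $B(\frac12)=\frac12$ and $B(1)=0$.

We first prove $S(A)\ge B(|A|)$ for all $A$. This gives $S(A)\ge L(|A|)$ for $\frac13\le|A|\le\frac12$. A second induction, which stays among sets of measure at most $\frac12$, handles $|A|<\frac13$.

\section{The induction step}

Fixing one coordinate splits $A$ into two sections $A_+,A_-\subset\{-1,1\}^{n-1}$. We label them so that $|A_+|\ge|A_-|$, and write
\[
|A_+|=y,\qquad |A|=y-u,\qquad |A_-|=y-2u .
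\]
For the $i$th coordinate, $u$ equals $u_i:=|\E[\one_A\,\omega_i]|$. For $F:[0,1]\to\mathbb R$ and $0<2u\le y\le1$, let
\[
\kappa_F(y,u)=\frac{2F(y-u)-F(y)-F(y-2u)}{2u^2}.
\]

\begin{lemma}\label{lem:step}
Suppose that $S(A_\pm)\ge F(|A_\pm|)$. Suppose also that either $u=0$, or some $z\ge u$ satisfies
\begin{equation}\label{eq:cond}
F(y)+(z^2+u^2)\,\kappa_F(y,u)\le 2z .
\end{equation}
Then $S(A)\ge F(|A|)$. The conclusion is strict if $u>0$ and \eqref{eq:cond} is strict.
\end{lemma}

\begin{proof}
On the two half-cubes, $h_A$ equals $h_{A_+}+\one_{A_+\setminus A_-}$ and $h_{A_-}+\one_{A_-\setminus A_+}$. Hence
\begin{equation}\label{eq:avg}
2S(A)\ge S(A_+)+S(A_-),\quad\text{with equality only if }A_+=A_- .
\end{equation}
This settles the case $u=0$. For $u>0$ let
\[
p=\frac{z^2-u^2}{z^2+u^2}\ge0,\qquad q=\frac{2zu}{z^2+u^2},\qquad D=A_+\setminus A_- .
\]
Since $p^2+q^2=1$, Cauchy--Schwarz gives $\sqrt{h_{A_+}+\one_D}\ge p\sqrt{h_{A_+}}+q\one_D$. Since $|D|\ge2u$,
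\begin{equation}\label{eq:lin}
2S(A)\ge pS(A_+)+2qu+S(A_-)\ge pF(y)+2qu+F(y-2u).
\end{equation}
The right side equals
\[
2F(y-u)+2u^2\Bigl(\frac{2z-F(y)}{z^2+u^2}-\kappa_F(y,u)\Bigr),
\]
and the lemma follows from \eqref{eq:cond}.
\end{proof}

\section{The two functions}

\begin{lemma}\label{lem:B}
If $0<2u\le y\le1$ and $u\le\frac16$, then $F=B$ satisfies \eqref{eq:cond} strictly for some $z\ge u$.
\end{lemma}

\begin{proof}
With $z=\frac76-y$, formula \eqref{eq:B} gives
\begin{equation}\label{eq:kB}
\kappa_B(y,u)=\frac{42}{25}+\frac{2}{45\,z(z+u)(z+2u)} .
\end{equation}
Suppose first that $y\ge\frac12$. Then $u\le\frac16\le z\le\frac23$, so $(z+u)(z+2u)\le\frac56$. Therefore
\begin{align*}
2z-B(y)-(z^2+u^2)\kappa_B(y,u)
&=\frac1{50}-\frac{42}{25}u^2+\frac{2u\,(3z+u)}{45\,z(z+u)(z+2u)}\\
&>\frac1{50}-\frac{42}{25}u^2+\frac{4}{25}u
=\frac{(1-6u)(1+14u)}{50}\ge0 .
\end{align*}
If $y<\frac12$, then $B(y)\le B(\frac12)$ by \eqref{eq:Br}, and $\kappa_B(y,u)\le\kappa_B(\frac12,u)$ by \eqref{eq:kB}. So the choice $z=\frac23$ in \eqref{eq:cond}, which works at $\frac12$, also works at $y$.
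\end{proof}

To treat $L$, write $\ell=\log_2(1/x)$ and $a=1/(2\ln2)$, so that $0.72<a<0.725$. For $0<x<1$,
\begin{equation}\label{eq:L}
L'(x)=\sqrt\ell-\frac a{\sqrt\ell},\qquad
-L''(x)=\frac{a}{x\ell^{1/2}}+\frac{a^2}{x\ell^{3/2}}=\frac{a+a^2/\ell}{L(x)} .
\end{equation}
The next lemma is a form of the two-point inequality of \cite[Lemma 2.2]{BIM}. We give a short proof by convexity.

\begin{lemma}\label{lem:L}
If $0<2u\le y\le\frac12$, then $F=L$ satisfies \eqref{eq:cond} for some $z>u$. The inequality is strict if $2u<y$.
\end{lemma}

\begin{proof}
For $c\in\{\frac12,\frac32\}$, the second derivative of $\ln\bigl(1/(x\ell^c)\bigr)$ is $(1-cw+cw^2)/x^2$, where $w=1/\ln(1/x)$. This is positive because $w-w^2\le\frac14$. So $-L''$ is a sum of log-convex functions, and is convex. It follows that
\[
\kappa_L(y,u)=-\frac12\int_0^1\!\!\int_0^1L''\bigl(y-(s+t)u\bigr)\,ds\,dt
\]
is convex in $u\in(0,y/2)$. By its definition it is also continuous at $u=y/2$.

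Now let $\ell=\log_2(1/y)\ge1$ and $z=\frac y2(\sqrt{\ell+1}+\sqrt\ell)$. Then $\frac y2<z<\frac32L(y)$. At the two endpoints,
\[
\kappa_L(y,\tfrac y2)=\frac2y\bigl(\sqrt{\ell+1}-\sqrt\ell\bigr)=\frac1z,
\qquad
\kappa_L(y,0^+)\le\frac{a+a^2}{2L(y)}<\frac{2}{3L(y)}<\frac1z .
\]
Hence $\kappa_L(y,u)\le1/z$ for $0<u\le y/2$, and
\[
L(y)+(z^2+u^2)\kappa_L(y,u)\le z+L(y)+\frac{u^2}z
\le z+y\sqrt\ell+\frac y2\bigl(\sqrt{\ell+1}-\sqrt\ell\bigr)=2z .
\]
The second inequality is strict if $u<y/2$.
\end{proof}

\begin{lemma}\label{lem:compare}
$B(x)>L(x)$ for $\frac13\le x<\frac12$.
\end{lemma}

\begin{proof}
On $[\frac13,\frac12]$ we have $1\le\ell<\frac85$, because $3^5<2^8$. By \eqref{eq:L}, $L$ increases there, so $L\le\frac12$ and $-L''\ge2(a+\frac58a^2)>2.08$. Also $L'(\frac12)=1-a>0.275$. For $0<r\le\frac16$, Taylor's theorem and \eqref{eq:Br} give
\[
L(\tfrac12-r)\le\tfrac12-0.275\,r-1.04\,r^2,\qquad
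B(\tfrac12-r)\ge\tfrac12-0.14\,r-1.83\,r^2 .
\]
Thus $B(\frac12-r)-L(\frac12-r)\ge r(0.135-0.79\,r)>0$.
\end{proof}

\section{Choosing the coordinate}

For $n\ge1$, call $A\subset\{-1,1\}^n$ \emph{exceptional} if $u_i>\frac16$ for every $i$. Exceptional sets turn out to be majority sets in dimension at most five. The averaging step \eqref{eq:maj} below also appears in \cite{KS,CWY}.

\begin{lemma}\label{lem:exc}
Let $A$ be exceptional. Then $S(A)\ge B(|A|)$, strictly unless $n=1$. If moreover $|A|<\frac13$, then all sections of $A$ have measure at most $\frac12$.
\end{lemma}

\begin{proof}
Reflect coordinates so that $u_i=\E[\one_A\omega_i]$. Let $M=(\omega_1+\dots+\omega_n)/n$. Then
\begin{equation}\label{eq:maj}
\frac16<\min_i u_i\le\frac1n\sum_iu_i=\E[\one_AM]\le\E\max(M,0)=:m_n .
\end{equation}
The sequence $m_n$ is nonincreasing by Jensen's inequality, since for $n\ge2$ the mean $M$ is the average of the $n$ means that omit one coordinate. Its first six terms are
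\[
\tfrac12,\quad\tfrac14,\quad\tfrac28,\quad\tfrac3{16},\quad\tfrac6{32},\quad\tfrac{10}{64}.
\]
As $m_6<\frac16$, we have $n\le5$. Each $u_i$ is a multiple of $2^{-n}$, and for $n\le5$ the least such multiple above $\frac16$ is $m_n$. So both weak inequalities in \eqref{eq:maj} are equalities. This means that
\[
u_1=\dots=u_n=m_n,\qquad \{M>0\}\subset A\subset\{M\ge0\}.
\]

For odd $n$ this determines $A$. For $n=2$, the set $A$ contains both points with $M=0$ or neither, since $u_1=u_2$. For $n=4$, regard each point of $A$ with $M=0$ as an edge joining its two negative coordinates. This defines a graph on $\{1,2,3,4\}$, with $e$ edges say, and $16u_i=3+e-2\deg(i)$. So the graph is $d$-regular for some $d\in\{0,1,2,3\}$, and
\[
|A|=\frac{5+2d}{16},\qquad S(A)=\frac{4\sqrt{3-d}+2d\sqrt2}{16}.
\]
The complete list is therefore
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|cccc|ccccc}
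n&1&2&2&4&3&4&4&4&5\\\hline
|A|&\frac12&\frac14&\frac34&\frac5{16}&\frac12&\frac7{16}&\frac9{16}&\frac{11}{16}&\frac12\\
S(A)&\frac12&\frac{\sqrt2}4&\frac12&\frac{\sqrt3}4&\frac{3\sqrt2}8&\frac{3\sqrt2}8&\frac{1+\sqrt2}4&\frac{3\sqrt2}8&\frac{5\sqrt3}{16}
\end{array}
\]
For the first four columns, \eqref{eq:Br} gives
\[
B(\tfrac12)=\tfrac12,\qquad
B(\tfrac14)=\tfrac{777}{2200}<0.3535<\tfrac{\sqrt2}4,\qquad
B(\tfrac34)<0.43,\qquad
B(\tfrac5{16})<0.42<\tfrac{\sqrt3}4 .
\]
In the other five columns $S(A)>0.53$, whereas $B(\frac12-r)\le\frac12-0.14r-1.68r^2<0.51$ for all $|r|\le\frac12$.

Finally, $|A|<\frac13$ occurs only in the second and fourth columns. There the larger section has measure $|A|+m_n$, which is $\frac14+\frac14$ or $\frac5{16}+\frac3{16}$. Both equal $\frac12$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\subsection*{Step 1: $S(A)\ge B(|A|)$ for every $A$}
We use induction on $n$. The case $n=0$ holds because $B(0)<0=B(1)$. Let $n\ge1$. If $A$ is exceptional, apply Lemma \ref{lem:exc}. Otherwise split along a coordinate with $u\le\frac16$, and apply Lemmas \ref{lem:step} and \ref{lem:B}.

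\subsection*{Step 2: $S(A)\ge L(|A|)$ when $|A|\le\frac12$}
We use induction again. For $n=0$ the set is empty and both sides vanish. If $|A|\ge\frac13$, the claim follows from Step 1, Lemma \ref{lem:compare} and $B(\frac12)=L(\frac12)$. If $|A|<\frac13$, then some coordinate has $y=|A|+u\le\frac12$: either some $u_i\le\frac16$, or Lemma \ref{lem:exc} applies. The induction hypothesis covers both sections along this coordinate, and Lemmas \ref{lem:step} and \ref{lem:L} give the claim.

\subsection*{Step 3: all $\beta\ge\frac12$}
Jensen's inequality for the uniform measure on $A$ gives
\[
\frac{\E h_A^\beta}{|A|}\ge\Bigl(\frac{S(A)}{|A|}\Bigr)^{2\beta}\ge\bigl(\log_2(1/|A|)\bigr)^\beta .
\]
This proves \eqref{eq:main}. A subcube of codimension $k$ has $|A|=2^{-k}$ and $h_A=k\one_A$, so it attains equality.

\subsection*{Step 4: only subcubes attain equality}
By Step 3, equality in \eqref{eq:main} forces $S(A)=L(|A|)$. We show by induction that $A$ is then a subcube. This is clear for $n=1$, so let $n\ge2$.

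Suppose $|A|\ge\frac13$. Step 1 and Lemma \ref{lem:compare} force $|A|=\frac12$ and $S(A)=B(\frac12)$. By Lemma \ref{lem:exc}, $A$ is not exceptional. Since Lemma \ref{lem:B} is strict, the split used in Step 1 has $u=0$. Suppose instead that $|A|<\frac13$. Then Lemma \ref{lem:L} shows that the split used in Step 2 has $u=0$ or $2u=y\le\frac12$.

If $u=0$, then \eqref{eq:avg} and Step 2 give $A_+=A_-$ and $S(A_+)=L(|A_+|)$. If $2u=y$, then $A_-$ is empty, and equality in \eqref{eq:lin} gives $S(A_+)=L(|A_+|)$ because $p>0$. In both cases $A_+$ is a subcube by induction, and hence so is $A$. \qed

\begin{remark}
The function $B$ can be found as follows. As $u\to0$, condition \eqref{eq:cond} becomes $F-\frac12z^2F''\le2z$. With $z=\text{const}-y$, the case of equality is a linear Euler equation, whose solutions are $2z-c_1z^2-c_2/z$. We subtract a small constant to make room for $u>0$, and choose $c_1,c_2$ so that $B(\frac12)=\frac12$ and $B(1)=0$. Some restriction on $u$ is necessary for this function: \eqref{eq:cond} fails for $B$ at $(y,u)=(\frac12,\frac14)$, whatever $z$ is.
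\end{remark}

\section{The Boolean Poincar\'e inequality}

The same two bounds give the following result of \cite{DIRX}, where it was proved with further computer assistance. Write $|\nabla f(\omega)|^2=\frac14\sum_{\omega'}(f(\omega)-f(\omega'))^2$, the sum being over the neighbours $\omega'$ of $\omega$.

\begin{corollary}
Every $f:\{-1,1\}^n\to\{0,1\}$ satisfies $\E|\nabla f|\ge\E|f-\E f|$.
\end{corollary}

\begin{proof}
Let $f=\one_A$ and $x=|A|=\frac12-r$. By symmetry we may assume $r\ge0$. The claim reads
\[
S(A)+S(A^c)\ge4x(1-x)=1-4r^2 .
\]
If $x\ge\frac1{16}$, then $9r^2<2$. Step 1 and \eqref{eq:Br} give
\[
S(A)+S(A^c)\ge1-3.36\,r^2-\frac{1.2\,r^2}{4-9r^2}\ge1-4r^2 .
\]
If $x<\frac1{16}$, then $S(A)\ge L(x)\ge2x(1-x)$ by Step 2. Since $r\ge2r^2$ and $2-3r\ge\frac12$, we also have
\[
S(A^c)\ge B(\tfrac12+r)\ge\tfrac12+(0.28-1.68-0.6)\,r^2=2x(1-x). \qedhere
\]
\end{proof}

\end{document}
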